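\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tom}{\tilde{\omega}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Non-existence for the almost K\"ahler Calabi-Yau equation]{Non-existence of solutions to the Calabi-Yau equation on almost K\"ahler four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed almost K\"ahler four-manifold $(X,\omega,J)$ with $b^+>1$ and a smooth positive volume form for which the Calabi-Yau equation has no solution, even when the cohomology class is allowed to move in the space $H^+_\omega$ of self-dual classes. Thus the smallness assumption on the Nijenhuis tensor in Weinkove's existence theorem cannot be removed, which answers his question negatively. On a finite quotient of $X$, a closed almost K\"ahler orbifold, there is no solution in any cohomology class. The obstruction is an explicit solution that is singular along a pseudoholomorphic curve of positive self-intersection.
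\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Yau's theorem \cite{Yau}, every smooth positive volume form on a compact K\"ahler manifold is, up to a constant factor, the volume form of a K\"ahler metric. The statement makes sense without integrability. Call a symplectic form $\tom$ \emph{compatible} with an almost complex structure $J$ if $\tom(\cdot,J\cdot)$ is a Riemannian metric. Given a smooth positive volume form $\sigma$ on a closed four-manifold, one then seeks a $J$-compatible symplectic form solving the \emph{Calabi-Yau equation}
\begin{equation}\label{CY}
    \tom^2=\sigma.
\end{equation}
Donaldson \cite{Donaldson} placed this equation at the center of a program in four-dimensional symplectic topology. He showed that it is elliptic, that solutions are unique, and that solvability is an open condition, provided that $[\tom]$ is allowed to vary in a maximal positive subspace for the intersection form. He also conjectured a priori estimates for solutions in the class of a fixed taming form.

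Weinkove \cite{Weinkove} and Tosatti, Weinkove and Yau \cite{TWY} reduced these estimates to bounds on a scalar potential; see also the survey \cite{TWsurvey}. The equation has been solved for symmetric data on the Kodaira-Thurston manifold and on other torus bundles \cite{TWKT,FLSV,BFV}. Donaldson's question of whether a tamed almost complex structure admits some compatible symplectic form was recently answered affirmatively in \cite{OpenAI}. In the negative direction, Delano\"e \cite{Delanoe} and Wang and Zhu \cite{WangZhu} proved non-existence for a different problem, in which $\tom$ is given by a scalar potential and is only required to tame $J$. Donaldson \cite[Sections 3 and 5.2]{Donaldson} observed that solutions are lost if the cohomological constraint is moved away from the K\"ahler cone, or if $J$ is deformed until it admits no compatible form.

The basic existence problem keeps both $J$ and a compatible form $\omega$ fixed. Let $H^+_\omega\subset H^2(X,\R)$ be the space of classes of self-dual harmonic forms for the metric $\omega(\cdot,J\cdot)$. It is a maximal positive subspace containing $[\omega]$. Weinkove \cite[Theorem 2]{Weinkove} solved \eqref{CY} with $[\tom]\in H^+_\omega$ when the Nijenhuis tensor is small in $L^1$, and expressed the hope that this hypothesis could be dropped entirely. This is the following question.\medskip

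\noindent\textbf{Question:} \emph{Let $(X,\omega,J)$ be a closed almost K\"ahler four-manifold and let $\sigma$ be a smooth positive volume form with $\int_X\sigma=\int_X\omega^2$. Does \eqref{CY} have a $J$-compatible solution with $[\tom]\in H^+_\omega$?}\medskip

Corollary \ref{Answer} shows that the answer is no. It follows from a construction that applies to every surface with a smooth connected canonical curve of genus at least two, for instance to every smooth surface of degree at least five in $\C\mathbb{P}^3$.

\begin{theorem}\label{maintheorem}
Let $X$ be a smooth complex projective surface and let $\Omega$ be a holomorphic two-form whose zero divisor is a smooth connected curve $C$ of genus $g\ge2$. Let $G$ be a finite group of automorphisms of $X$ fixing $\Omega$, possibly trivial, and put $a=[\re\Omega]$. There are a smooth almost complex structure $J$ and a smooth positive volume form $\sigma$ on $X$, both $G$-invariant, with the following properties.
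\begin{itemize}
    \item[(i)] For all small $t>0$ the class $a+t[C]$ contains a $G$-invariant $J$-compatible symplectic form $\omega_t$. As $t\to0$ we have $\omega_t^2\to\sigma$ in $C^\infty(X)$, while $\sup_X|\omega_t|\to\infty$.
    \item[(ii)] Every $J$-compatible symplectic form $\tom$ with $\tom^2=\sigma$ satisfies $([\tom]-a)^2<0$.
\end{itemize}
In particular, \eqref{CY} has no solution with class in the maximal positive subspace $\R[C]\oplus(H^{2,0}\oplus H^{0,2})_\R$, although this subspace contains the compatible classes $[\omega_t]$.
\end{theorem}

Conclusion (ii) in fact holds for an infinite-dimensional family of volume forms; see Proposition \ref{comparison}. A suitable choice of $G$ gives the following two consequences.

\begin{cor}\label{Answer}
There are a closed almost K\"ahler four-manifold $(X,\omega,J)$ and a function $F\in C^\infty(X)$ with $\int_Xe^F\omega^2=\int_X\omega^2$ such that no $J$-compatible symplectic form $\tom$ with $[\tom]\in H^+_\omega$ satisfies $\tom^2=e^F\omega^2$.
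\end{cor}

\begin{cor}\label{orbifold}
There are a closed almost K\"ahler four-orbifold and a smooth positive volume form on it, no constant multiple of which is the square of a compatible symplectic form, in any cohomology class.
\end{cor}

We stress what is not proved. Donaldson's conjecture in a fixed taming class is left open, and so is the Question when $b^+=1$. The classes in Theorem \ref{maintheorem} (i) converge to a class that vanishes on the $J$-holomorphic curve $C$, so they do not contradict that conjecture. Also, on the manifold $X$ itself we do not exclude solutions with $([\tom]-a)^2<0$. It is on the orbifold that all classes are excluded.

The proof has three ingredients. The first is an almost complex structure on the normal bundle of $C$ whose Cauchy-Riemann operator has a large antilinear term. Such terms also occur near the canonical curve in the work of Lee and Parker \cite{LeeParker}. Ours is locally $SL_2(\R)$-invariant, so that \eqref{CY} reduces to an ordinary differential equation, as in Calabi's ansatz \cite{Calabi}. This equation has an explicit solution that gives $C$ zero area and has a smooth volume form. Its singularity is of the same order as that of the Pogorelov-type example in \cite{Blocki}, but it lies along a compact curve of \emph{positive} self-intersection. The second ingredient is a gluing of this solution to $\re\Omega$, which is symplectic away from $C$. The third is Donaldson's uniqueness argument \cite[Proposition 1]{Donaldson}, which we carry out on an exhaustion of $X\setminus C$ to show that the singular solution excludes smooth ones.

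Section \ref{section2} describes the local model, and Section \ref{section3} constructs its singular and smooth radial solutions. Section \ref{section4} transfers them to $X$. Section \ref{section5} contains the comparison argument and the proofs of the results above.

\section{Preliminaries and the Local Model}\label{section2}

Throughout, $X,\Omega,C$ and $G$ are as in Theorem \ref{maintheorem}. Let $\pi\colon N\to C$ be the normal bundle of $C$. We identify $C$ with the zero section and write $\mu_\lambda$ for fiberwise multiplication by $\lambda>0$. Since $K_X=\mathcal{O}(C)$, adjunction gives $C^2=g-1$.

We use the following facts from linear algebra in real dimension four. A real two-form is of type $(1,1)$ if and only if its wedge product with a nonzero $(2,0)$-form vanishes. A real $(1,1)$-form with positive square is definite, so it is positive as soon as it is positive on one complex line.

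\subsection{A Coframe on the Normal Bundle}

In holomorphic coordinates $(z,w)$ on $X$ with $C=\{w=0\}$, we have
\[
\Omega=f(z,w)\,w\,dw\wedge dz
\]
with $f(z,0)\ne0$. These coordinates induce coordinates $(z,w)$ on $N$. The expression $\frac12f(z,0)w^2dz$ does not depend on the choice of coordinates, and so defines a holomorphic one-form $\Lambda$ on $N$. After rescaling $w$ by a function of $z$, we may assume that $f(z,0)=2$, so that $\Lambda=w^2dz$.

Let $e^{2\phi}|dz|^2$ be the metric of curvature $-1$ on $C$, so that $4\phi_{z\bar z}=e^{2\phi}$, and let $\omega_C$ be its area form. Define a Hermitian norm $\rho$ on $N$ by $\rho^2=|w|^2e^{-\phi}$, and put $s=\log\rho$. On $N\setminus C$ define real one-forms $\theta,\alpha,\beta$ by
\[
ds+i\theta=\partial\log\rho^2=\frac{dw}{w}-\phi_z\,dz,\qquad
\zeta=\alpha+i\beta=\rho^{-2}\Lambda=\frac{w}{\bar w}\,e^{\phi}dz.
\]
All of these objects are canonically determined by $\Omega$, and hence are $G$-invariant. The forms $ds,\theta,\alpha,\beta$ are invariant under $\mu_\lambda$. We set $\nu=ds\wedge\theta\wedge\alpha\wedge\beta$.

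\begin{lem}\label{structure}
We have $\alpha\wedge\beta=\pi^*\omega_C$ and
\[
d\theta=-\tfrac12\,\alpha\wedge\beta,\qquad d\alpha=-2\,\theta\wedge\beta,\qquad d\beta=2\,\theta\wedge\alpha.
\]
The forms $\rho^2\alpha$ and $\rho^2\theta$ extend smoothly to $N$, and $\rho^2\nu$ extends to a smooth positive volume form on $N$.
\end{lem}

\begin{proof}
We have $\zeta\wedge\bar\zeta=e^{2\phi}dz\wedge d\bar z=-2i\,\alpha\wedge\beta$, which gives the first claim. Next,
\[
i\,d\theta=\phi_{z\bar z}\,dz\wedge d\bar z=\tfrac14\,\zeta\wedge\bar\zeta.
\]
Since $d\Lambda=2(ds+i\theta)\wedge\Lambda$, we also have $d\zeta=2i\,\theta\wedge\zeta$. This proves the structure equations. Finally, $\rho^2\alpha=\re\Lambda$, $\rho^2\theta=\im\partial\rho^2$, and $\rho^2\nu=\frac i2e^{-\phi}dw\wedge d\bar w\wedge\pi^*\omega_C$.
\end{proof}

\subsection{The Almost Complex Structure}

Let $J_0$ be the almost complex structure on $N\setminus C$ whose $(1,0)$-forms are spanned by $\zeta$ and
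\[
\xi=ds+i\theta+\tfrac{3i}{2}\,\bar\zeta.
\]
Multiplying $\xi$ by $w$, we see that they are also spanned by
\begin{equation}\label{J0}
    dz\qquad\text{and}\qquad dw+\tfrac{3i}{2}\,e^{\phi}\,\bar w\,d\bar z.
\end{equation}
Hence $J_0$ extends smoothly to $N$. The zero section and the fibers are $J_0$-holomorphic with their usual orientations, and $\nu$ is positive for the orientation of $J_0$. Moreover, $J_0$ is invariant under $G$ and under $\mu_\lambda$.

From now on a prime denotes the derivative $d/ds=\rho\,d/d\rho$. For functions $u,q$ of $\rho$, consider the closed form
\begin{equation}\label{gamma}
\begin{aligned}
    \gamma[u,q]&=d(q\alpha-2u\theta)\\
    &=q'\,ds\wedge\alpha-2q\,\theta\wedge\beta-2u'\,ds\wedge\theta+u\,\alpha\wedge\beta.
\end{aligned}
\end{equation}

\begin{lem}\label{algebra}
We have $\gamma[u,q]^2=2(q^2-u^2)'\,\nu$. The form $\gamma[u,q]$ is of type $(1,1)$ for $J_0$ if and only if $q'+2q+6u'=0$.
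\end{lem}

\begin{proof}
Since $ds\wedge\alpha\wedge\theta\wedge\beta=-\nu$, squaring \eqref{gamma} gives $(4qq'-4uu')\nu$. Using $\bar\zeta\wedge\zeta=2i\,\alpha\wedge\beta$, we find
\[
\xi\wedge\zeta=ds\wedge\alpha-\theta\wedge\beta-3\,\alpha\wedge\beta+i\,(ds\wedge\beta+\theta\wedge\alpha).
\]
Therefore $\gamma[u,q]\wedge\xi\wedge\zeta=(q'+2q+6u')\nu$.
\end{proof}

Consequently, every function $\psi(\rho)$ defines a closed $(1,1)$-form
\[
\gamma_\psi=\gamma\left[-\tfrac16(\psi'+2\psi),\ \psi'\right],
\]
and
\begin{equation}\label{square}
    \gamma_\psi^2=\tfrac1{18}\left(35(\psi')^2-4\psi\psi'-4\psi^2\right)'\nu.
\end{equation}
The choice $\psi=\rho$ gives the form on which the whole construction rests:
\begin{equation}\label{eta}
    \eta=\gamma_\rho=d\big(\rho(\alpha+\theta)\big),\qquad \eta^2=3\rho^2\nu.
\end{equation}
It restricts to $\rho\,ds\wedge\theta>0$ on the fibers, so it is compatible with $J_0$ on $N\setminus C$. It grows like $1/\rho$ near $C$, yet its square is a smooth positive volume form on all of $N$.

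\begin{remark}
Without the antilinear term in \eqref{J0}, the type condition would read $q'+2q=0$, and a smooth radial form would have $q=0$. Its volume in a tube around $C$ would then be at most a constant times the square of the area of $C$. It is the Nijenhuis tensor that allows $C$ to shrink while the volume form stays fixed.
\end{remark}

\section{Radial Solutions}\label{section3}

Given a function $V(\rho)$, equation \eqref{square} shows that $\gamma_\psi^2=2V'\nu$ whenever
\begin{equation}\label{ODE}
    35\,\psi'=2\psi+\sqrt{144\psi^2+1260\,V}.
\end{equation}
Indeed, \eqref{ODE} implies $35(\psi')^2-4\psi\psi'-4\psi^2=36V$. The function $\psi=\rho$ solves \eqref{ODE} with $V=\frac34\rho^2$.

\subsection{Singular Solutions}

We first show that the singularity of $\eta$ persists when volume is moved away from $C$.

\begin{lem}\label{singular}
Let $V$ be smooth on $(0,\infty)$ with $V'>0$ and $0<V\le\frac34\rho^2$, and suppose that $V=\frac34\rho^2$ for $\rho\ge\rho_0$. Then there is a smooth function $\psi$, equal to $\rho$ for $\rho\ge\rho_0$, such that:
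\begin{enumerate}
    \item $\gamma_\psi$ is compatible with $J_0$ on $N\setminus C$, and $\gamma_\psi^2=2V'\nu$;
    \item $\psi$ and $\psi'$ are $O(\rho^{2/5})$ as $\rho\to0$;
    \item $\gamma_\psi$ is unbounded near $C$.
\end{enumerate}
\end{lem}

\begin{proof}
The right-hand side of \eqref{ODE} is smooth and globally Lipschitz in $\psi$. Hence the solution $\psi=\rho$ on $\{\rho\ge\rho_0\}$ extends to all $s\in\R$. The $(1,1)$-form $\gamma_\psi$ has positive square on the connected set $N\setminus C$, and it equals $\eta$ for $\rho\ge\rho_0$. This proves (1).

The right-hand side of \eqref{ODE} increases with $V$, so the function $\rho$ is a supersolution. Comparing backwards from $\rho_0$ gives $\psi\ge\rho$. It follows that
\[
14\,\psi\le35\,\psi'\le14\,\psi+\sqrt{945}\,\rho\le45\,\psi.
\]
Integrating the first inequality gives $\psi\le\rho_0(\rho/\rho_0)^{2/5}$ for $\rho\le\rho_0$, and (2) follows.

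By \eqref{gamma} and (2), the integral of $\gamma_\psi$ over the punctured disc $\{0<\rho\le\delta\}$ in a fiber is
\[
\tfrac{2\pi}{3}\big(\psi'+2\psi\big)(\delta)\ge\tfrac{4\pi}{3}\,\delta.
\]
For a bounded form this integral would be $O(\delta^2)$, which proves (3).
\end{proof}

\subsection{Smooth Solutions}

Subtracting a constant from $V$ does not change the volume form, but it gives $C$ positive area. To start the solution at the zero section we use the Briot-Bouquet theorem \cite[Section 11.1]{Hille}: if $\Phi(x,k)$ is holomorphic near the origin, $\Phi(0,0)=0$, and $\Phi_k(0,0)$ is not a positive integer, then $x\,dk/dx=\Phi(x,k)$ has a unique holomorphic solution with $k(0)=0$.

\begin{lem}\label{smooth}
For each $\epsilon>0$ there is a smooth function $\psi_\epsilon$ on $(0,\infty)$ such that:
\begin{enumerate}
    \item $\gamma_{\psi_\epsilon}$ extends to a smooth $J_0$-compatible symplectic form on $N$;
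    \item $\gamma_{\psi_\epsilon}^2=3\rho^2\nu$, and $\gamma_{\psi_\epsilon}$ restricts to $\epsilon\,\omega_C$ on $C$;
    \item $\psi_\epsilon\to\rho$ in $C^\infty_{\mathrm{loc}}(0,\infty)$ as $\epsilon\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
We solve \eqref{ODE} with $V=\frac34\rho^2-1$, that is,
\begin{equation}\label{ODE1}
    35\,\psi'=2\psi+\sqrt D,\qquad D=144\psi^2+945\rho^2-1260.
\end{equation}

\textit{Near the zero section:} Put $x=\rho^2$ and $\psi=-3+k$. At $(x,k)=(0,0)$ we have $D=36$, so \eqref{ODE1} is holomorphic there and reads
\[
x\,\frac{dk}{dx}=-k+\tfrac98\,x+O\big(|x|^2+|k|^2\big).
\]
The Briot-Bouquet theorem gives a real-analytic solution $\psi=-3+\frac9{16}\rho^2+\cdots$, a convergent series in $\rho^2$. The corresponding functions $q=\psi'$ and $u=-\frac16(\psi'+2\psi)$ have the form
\[
q=\rho^2q_0(\rho^2),\qquad u=1+\rho^2u_0(\rho^2)
\]
with $q_0,u_0$ analytic. Hence
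\[
\gamma_\psi=\pi^*\omega_C+d\big(q_0\,\rho^2\alpha-2u_0\,\rho^2\theta\big).
\]
By Lemma \ref{structure} this is smooth across $C$, and it restricts to $\omega_C$ on $C$.

\textit{Global existence:} Suppose that the solution exists with $D>0$ for $s<s_0<\infty$. The right-hand side of \eqref{ODE1} grows at most linearly in $\psi$, so $\psi$ extends continuously to $s_0$. If $D(s_0)=0$, then $\psi'\to\frac2{35}\psi(s_0)$ as $s\to s_0$, and
\[
D'=288\,\psi\psi'+1890\rho^2\longrightarrow\tfrac{576}{35}\,\psi(s_0)^2+1890\,e^{2s_0}>0.
\]
This contradicts $D>0$ on $s<s_0$. Thus $D(s_0)>0$ and the solution continues. We obtain a solution $\psi_1$ for all $s$. The form $\gamma_{\psi_1}$ is smooth, closed and of type $(1,1)$ on $N$, and its square $3\rho^2\nu$ is everywhere positive. It is positive on $C$, so it is compatible with $J_0$.

\textit{Behavior at infinity:} The function $y=\psi_1/\rho$ satisfies
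\[
y'=P(y,\rho^{-2}),\qquad P(y,b)=\tfrac1{35}\left(-33y+\sqrt{144y^2+945-1260\,b}\right).
\]
We have $P(1,0)=0$, and $\partial_yP\le-\frac35$ when $0\le b\le\frac14$. For $\rho\ge2$ this gives
\[
\big((y-1)^2\big)'\le-\tfrac65(y-1)^2+c\,\rho^{-2}|y-1|
\]
with a constant $c$, and so $y\to1$ as $s\to\infty$. The pair $(y,\rho^{-2})$ solves a smooth autonomous system and converges to its equilibrium $(1,0)$. Hence all $s$-derivatives of $y$ tend to zero.

Now set $\psi_\epsilon(\rho)=\epsilon\,\psi_1(\rho/\epsilon)=\rho\,y(\rho/\epsilon)$. Then $\gamma_{\psi_\epsilon}=\epsilon\,\mu_{1/\epsilon}^*\gamma_{\psi_1}$, and all three properties follow.
\end{proof}

\section{The Global Construction}\label{section4}

Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The normal exponential map $\tau$ of a $G$-invariant Hermitian metric identifies a disc bundle in $N$ equivariantly with a neighborhood of $C$ in $X$. We use this identification throughout. A set such as $\{\rho\ge\delta\}\subset X$ is understood to contain the complement of the neighborhood.

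\subsection{A Normal Form near the Canonical Curve}

\begin{lem}\label{normalform}
For some $r>0$ there is a smooth closed $G$-invariant form $\Psi\in a$ on $X$ such that $\Psi^2>0$ on $X\setminus C$ and
\[
\Psi=d(\rho^2\alpha)=\gamma[0,\rho^2]\qquad\text{on }\{\rho\le4r\}.
\]
\end{lem}

\begin{proof}
In the coordinates of Section \ref{section2} we have
\[
\tau(z,\lambda w)=(z+\lambda b_1,\ \lambda w+\lambda^2b_2),
\]
where $b_1,b_2$ are smooth functions of $(\lambda,z,w)$ up to $\lambda=0$. Therefore
\[
\lambda^{-2}\mu_\lambda^*\tau^*\Omega=f(z+\lambda b_1,\lambda w+\lambda^2b_2)\,(w+\lambda b_2)\,d(w+\lambda b_2)\wedge d(z+\lambda b_1),
\]
and this converges smoothly on $\{\rho\le3\}$ to $d\Lambda$ as $\lambda\to0$. In other words, the closed form $E=\tau^*\re\Omega-d(\rho^2\alpha)$ satisfies $\lambda^{-2}\mu_\lambda^*E\to0$ in $C^\infty(\{\rho\le3\})$.

Let $\mathcal{K}$ be the homotopy operator of the radial retraction of $N$ onto $C$. It commutes with $G$ and with $\mu_\lambda^*$, and it is continuous on smooth forms on $\{\rho\le3\}$. Since $E$ restricts to zero on $C$, we have $E=d\mathcal{K}E$. Define
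\[
\Psi=\re\Omega-d\big(\chi(\rho/\lambda)\,\mathcal{K}E\big).
\]
This form equals $d(\rho^2\alpha)$ for $\rho\le\lambda$ and $\re\Omega$ for $\rho\ge2\lambda$. Both have positive square away from $C$, since $d(\rho^2\alpha)^2=8\rho^4\nu$ and $(\re\Omega)^2=\frac12\Omega\wedge\bar\Omega$. On the compact annulus $\{1\le\rho\le2\}$,
\[
\lambda^{-2}\mu_\lambda^*\Psi=d(\rho^2\alpha)+d\Big((1-\chi(\rho))\,\mathcal{K}\big(\lambda^{-2}\mu_\lambda^*E\big)\Big)\longrightarrow d(\rho^2\alpha).
\]
So $\Psi^2>0$ on $X\setminus C$ when $\lambda$ is small, and we take $r=\lambda/4$.
\end{proof}

\subsection{The Singular Solution and the Data}

Choose a smooth function $W(\rho)$ with $W'>0$ such that
\[
W=\tfrac34r^2\rho^2\quad\text{for }\rho\le r,\qquad W=\rho^4\quad\text{for }\rho\ge2r.
\]
This is possible because $\frac34r^4<(2r)^4$. Put
\[
u=-\tfrac12\,r\rho\,\chi(\rho/r),\qquad q=\sqrt{W+u^2}.
\]
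Then $\gamma[u,q]$ equals $r\eta$ for $\rho\le r$ and $\Psi$ for $2r\le\rho\le4r$. We may therefore define a closed $G$-invariant form on $X\setminus C$ by
\[
T=\begin{cases}\gamma[u,q]&\text{on }\{0<\rho\le4r\},\\ \Psi&\text{on }\{\rho\ge2r\}.\end{cases}
\]

\begin{lem}\label{data}
The form $\sigma=T^2$ extends to a smooth positive volume form on $X$, and $\int_X\sigma=a^2$. There is a smooth $G$-invariant almost complex structure $J$ on $X$ that equals $J_0$ on $\{\rho\le3r/4\}$ and is compatible with $T$ on $X\setminus C$.
\end{lem}

\begin{proof}
By Lemma \ref{algebra}, $T^2=2W'\nu>0$ on $\{0<\rho\le4r\}$. Near $C$ this equals $3r^2\rho^2\nu$, which is smooth and positive by Lemma \ref{structure}. On the same region $\Psi^2=2(\rho^4)'\nu$. The functions $W$ and $\rho^4$ both vanish at $\rho=0$ and agree for $\rho\ge2r$, so $\int_X\sigma=\int_X\Psi^2=a^2$.

Choose a $G$-invariant Riemannian metric on $X\setminus C$ that equals $T(\cdot,J_0\cdot)$ on $\{0<\rho\le3r/4\}$. The polar decomposition of $T$ with respect to this metric gives a $G$-invariant $T$-compatible almost complex structure. It equals $J_0$ on $\{0<\rho\le3r/4\}$, and so extends smoothly across $C$.
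\end{proof}

These are the structure $J$ and the volume form $\sigma$ of Theorem \ref{maintheorem}. Note that $C$ is $J$-holomorphic.

\subsection{Smooth Compatible Forms}

\begin{prop}\label{approximants}
For all small $\epsilon>0$ there is a smooth $G$-invariant $J$-compatible symplectic form $\hat\omega_\epsilon$ on $X$ in the class $a+4\pi r\epsilon\,[C]$. As $\epsilon\to0$, we have $\hat\omega_\epsilon\to T$ in $C^\infty_{\mathrm{loc}}(X\setminus C)$ and $\hat\omega_\epsilon^2\to\sigma$ in $C^\infty(X)$.
\end{prop}

\begin{proof}
With $\psi_\epsilon$ as in Lemma \ref{smooth}, set
\[
\hat\psi_\epsilon=\rho+\chi(4\rho/r)\,(\psi_\epsilon-\rho).
\]
Define $\hat\omega_\epsilon=r\gamma_{\hat\psi_\epsilon}$ on $\{\rho\le3r/4\}$ and $\hat\omega_\epsilon=T$ on $\{\rho\ge r/2\}$. The definitions agree on the overlap, and they give a smooth closed $G$-invariant form of type $(1,1)$ for $J$.

On $\{\rho\le r/4\}$ this form is $r\gamma_{\psi_\epsilon}$, which is positive and has square exactly $\sigma$. The same holds for $T$ on $\{\rho\ge r/2\}$. By Lemma \ref{smooth} (3), $\hat\omega_\epsilon\to T$ smoothly on compact subsets of $X\setminus C$, in particular on the remaining annulus. This proves positivity for small $\epsilon$, as well as both convergence statements.

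The closed form $\hat\omega_\epsilon-\Psi$ is compactly supported in a tubular neighborhood of the connected curve $C$. By the Thom isomorphism its class is $t[C]$ for some $t\in\R$. Integrating over $C$, where $\Psi$ vanishes, gives
\[
t\,(g-1)=r\epsilon\int_C\omega_C=4\pi r\epsilon\,(g-1).\qedhere
\]
\end{proof}

\section{Comparison and Non-existence}\label{section5}

\subsection{Comparison along an Exhaustion}

Call a smooth positive function $h$ on $X$ \emph{admissible} if $h=1$ on $\{\rho\ge r/2\}$, $h$ depends only on $\rho$ on $\{\rho\le r/2\}$, and
\[
\int_{\{\rho\le\delta\}}h\sigma\le\int_{\{\rho\le\delta\}}\sigma\qquad\text{for }0<\delta\le r/2,
\]
with equality at $\delta=r/2$. The constant function $h=1$ is admissible.

\begin{prop}\label{comparison}
Let $h$ be admissible and let $\tom$ be a smooth $J$-compatible symplectic form on $X$ with $\tom^2=h\sigma$. Then $([\tom]-a)^2<0$.
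\end{prop}

\begin{proof}
Put $V(\rho)=\frac32\int_0^\rho h(\delta)\,\delta\,d\delta$, where $h(\delta)=1$ for $\delta\ge r/2$. Admissibility says that $V$ satisfies the hypotheses of Lemma \ref{singular} with $\rho_0=r/2$. Let $\psi$ be the resulting function, and define $T_h=r\gamma_\psi$ on $\{0<\rho\le3r/4\}$ and $T_h=T$ on $\{\rho\ge r/2\}$. Then $T_h$ is a $J$-compatible symplectic form on $X\setminus C$, it is unbounded, and $T_h^2=h\sigma$. Since $\int_Xh\sigma=\int_X\sigma$, Lemma \ref{data} gives
\begin{equation}\label{volumes}
    [\tom]^2=\int_Xh\sigma=a^2.
\end{equation}

\textit{The pointwise inequality:} At a point of $X\setminus C$, the eigenvalues of $T_h$ with respect to $\tom$ are positive and have product one. Call them $\kappa$ and $\kappa^{-1}$. Then
\[
T_h\wedge\tom=\tfrac12(\kappa+\kappa^{-1})\,h\sigma\ge h\sigma,
\]
with equality only where $T_h=\tom$. Since $T_h$ is unbounded and $\tom$ is bounded, the inequality is strict on a nonempty open set. Hence
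\begin{equation}\label{strict}
    \int_{X\setminus C}T_h\wedge\tom>a^2.
\end{equation}

\textit{The boundary terms:} On $\{0<\rho\le4r\}$ we have $T_h=\gamma[u_h,q_h]$, where $(u_h,q_h)=(0,\rho^2)$ for $\rho\ge2r$. Therefore $T_h-\Psi=db$ on $X\setminus C$, where
\[
b=(q_h-\rho^2)\,\alpha-2u_h\,\theta
\]
is extended by zero to $\{\rho\ge2r\}$. By Lemma \ref{singular} (2), $u_h$ and $q_h$ are $O(\rho^{2/5})$. With respect to a smooth metric on $X$ we have $|\alpha|=O(1)$ and $|\theta|=O(1/\rho)$, so $|b|=O(\rho^{-3/5})$. The hypersurface $\{\rho=\delta\}$ has volume $O(\delta)$. Stokes' theorem on the exhaustion $\{\rho\ge\delta\}$ of $X\setminus C$ now gives
\[
\left|\int_{\{\rho\ge\delta\}}(T_h-\Psi)\wedge\tom\right|=\left|\int_{\{\rho=\delta\}}b\wedge\tom\right|=O(\delta^{2/5}).
\]
Letting $\delta\to0$ and using monotone convergence, we obtain
\[
\int_{X\setminus C}T_h\wedge\tom=\int_X\Psi\wedge\tom=a\cdot[\tom].
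\]
Together with \eqref{volumes} and \eqref{strict}, this yields
\[
([\tom]-a)^2=2a^2-2\,a\cdot[\tom]<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Take $J$ and $\sigma$ from Lemma \ref{data}, and put $\omega_t=\hat\omega_{t/(4\pi r)}$. Part (i) is Proposition \ref{approximants}; the norms of $\omega_t$ diverge because $\omega_t\to T$ pointwise on $X\setminus C$ and $T$ is unbounded. Part (ii) is Proposition \ref{comparison} with $h=1$.

Since $[C]$ is of type $(1,1)$ and $C^2>0$, the intersection form is positive definite on $\R[C]\oplus(H^{2,0}\oplus H^{0,2})_\R$. This space has dimension $1+2p_g=b^+(X)$ and contains $a$. If it contained the class of a solution $\tom$, then $([\tom]-a)^2\ge0$, contradicting (ii).
\end{proof}

\subsection{A Symmetric Example}

It remains to force $a$ to lie in $H^+_\omega$. We do this by symmetry.

\begin{lem}\label{example}
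There are $X,\Omega,C,G$ as in Theorem \ref{maintheorem} such that the intersection form is positive definite on the invariant subspace $H^2(X,\R)^G$.
\end{lem}

\begin{proof}
Let $S=\C^2/\Z[i]^2$, and let $Q\subset SU(2)$ be the quaternion group generated by
\[
(z_1,z_2)\mapsto(iz_1,-iz_2),\qquad(z_1,z_2)\mapsto(z_2,-z_1).
\]
The space $H^2(S,\R)$ is the sum $\Lambda^+\oplus\Lambda^-$ of the constant self-dual and anti-self-dual forms. The group $Q$ acts trivially on $\Lambda^+$. It acts on $\Lambda^-$ through the half-turns about three orthogonal axes, and so fixes no nonzero vector there. Thus $H^2(S,\R)^Q=\Lambda^+$ is positive definite.

No nontrivial element of $Q$ has eigenvalue one, so $Q$ acts freely on $S$ outside a finite set. Let $L_0$ be a very ample line bundle on the normal projective surface $S/Q$. By Bertini's theorem, a general section of $L_0^2$ vanishes on a smooth curve avoiding the image of that finite set. Pulling back, we obtain an ample $Q$-linearized line bundle $L$ on $S$ and an invariant section $e$ of $L^2$ with smooth zero divisor $B$. This curve is ample, hence connected, and its genus satisfies $2g-2=B^2>0$.

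Let $p\colon X\to S$ be the double cover $X=\{\ell\in L:\ell^2=e\}$. The group $G=Q\times\Z/2$ acts on $X$, where $\Z/2$ acts by the covering involution. The form $\Omega=p^*(dz_1\wedge dz_2)$ is $G$-invariant, and its zero divisor is the reduced ramification curve $C\cong B$. Finally,
\[
H^2(X,\R)^G=p^*\big(H^2(S,\R)^Q\big),
\]
and $p^*$ multiplies the intersection form by two.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Answer}]
Apply Theorem \ref{maintheorem} to the example of Lemma \ref{example}, and let $\omega=\omega_t$ for one small $t>0$. The metric $\omega(\cdot,J\cdot)$ is $G$-invariant, so $G$ preserves the splitting of $H^2(X,\R)$ into self-dual and anti-self-dual classes. The anti-self-dual part of $a$ is then a $G$-invariant class of nonpositive square, and it vanishes by Lemma \ref{example}. Thus $a\in H^+_\omega$.

Choose $c>0$ with $c^2\int_X\sigma=\int_X\omega^2$, and define $F$ by $e^F\omega^2=c^2\sigma$. Suppose that $\tom$ is a compatible solution with $[\tom]\in H^+_\omega$. Then $\tom/c$ solves \eqref{CY}, and $[\tom/c]-a\in H^+_\omega$ has nonnegative square. This contradicts Theorem \ref{maintheorem} (ii).
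\end{proof}

\begin{proof}[Proof of Corollary \ref{orbifold}]
In the same example, $\omega$, $J$ and $\sigma$ descend to the orbifold $X/G$, whose smooth tensors are the $G$-invariant smooth tensors on $X$. Suppose that some constant multiple of $\sigma$ is the square of a compatible symplectic form on $X/G$. After rescaling, we obtain a $G$-invariant solution $\tom$ of \eqref{CY} on $X$. The class $[\tom]-a$ lies in $H^2(X,\R)^G$, so its square is nonnegative. This again contradicts Theorem \ref{maintheorem} (ii).
\end{proof}

\begin{remark}
The singular locus of $X/G$ consists of finitely many points together with the image of $C$, along which the isotropy group is $\Z/2$. Its intersection form is positive definite, so it contains no pseudoholomorphic curve of nonpositive self-intersection. The failure is therefore not caused by the contraction of a negative curve, as happens at the boundary of a K\"ahler cone. For the original complex structure of $X/G$, every volume form is attained up to a constant, by Yau's theorem on $X$ and the uniqueness of the solution.
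\end{remark}

\end{document}
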